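\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Rd}{\dot{\mathcal R}}
\newcommand{\ddbar}{\overline\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Analytic torsion on CR manifolds with torus action]
{The asymptotics of the analytic torsion on CR manifolds with torus action and symplectic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

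\begin{abstract}
We study the Fourier components of the analytic torsion of a compact strongly pseudoconvex CR manifold with a transversal torus action. This class contains all compact Sasakian manifolds, including the irregular ones. We prove that the torsion has a complete asymptotic expansion along every positive ray of characters, with no regularity assumption on the moment map. The same holds for compact connected Lie groups, and hence for the invariant holomorphic torsion of high powers of a positive line bundle. For generic rays and transversally K\"ahler metrics we compute the first terms, and find that the torsion does not commute with reduction, even to leading order. If the reduced space has complex dimension $d$, the Bismut--Vasserot integral over it appears at order $m^d\log m$, and is preceded by an explicit term of order $m^{d+1}\log m$.
\end{abstract}

\maketitle

\section{Introduction}

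The holomorphic analytic torsion of Ray and Singer \cite{RS} is a regularized determinant of the Dolbeault complex. Let $L$ be a positive line bundle over a compact complex manifold $M$ of dimension $n$, and let $\exp(-\frac12\theta'_{L^m}(0))$ be the torsion of $L^m$. Bismut and Vasserot \cite{BV} proved that
\begin{equation}\label{e-BV}
\theta'_{L^m}(0)=\frac12\int_M\log\det\Big(\frac{m\dot R^L}{2\pi}\Big)e^{m\frac{i}{2\pi}R^L}+o(m^n).
\end{equation}
Hsiao and Huang \cite{HH} defined the Fourier components of the torsion of a strongly pseudoconvex CR manifold with a transversal $S^1$-action, and extended \eqref{e-BV} to them. These manifolds are the quasi-regular Sasakian manifolds. Finski \cite{F} obtained the complete expansion on complex manifolds and orbifolds, which covers the setting of \cite{HH}. For the equivariant torsion at a fixed group element, and for homogeneous spaces and orbifolds, see also Te{\ss}mer \cite{Te} and K\"ohler \cite{K1,K2}. Hsiao, Huang and Shao \cite{HHS} defined the torsion of the whole $\ddbar_b$-complex of a non-degenerate CR manifold, and studied its asymptotics in powers of an auxiliary CR line bundle.

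On a general compact Sasakian manifold the Reeb flow is not periodic. Its closure is a torus $\T$, and the Fourier components are indexed by the characters of $\T$. The same structure arises in complex geometry. Suppose that a compact connected group $G$ acts on $(M,L)$. The $G$-invariant part of the Dolbeault complex of $L^m$ is then an isotypic component, for $G\times S^1$, of the $\ddbar_b$-complex of the circle bundle of $L^*$. Its index is that of the symplectic reduction \cite{GS,Me,TZ}. Its Bergman kernel \cite{MZ} and its Morse inequalities \cite{P} are governed by the reduction as well. It is natural to ask whether its torsion is given by \eqref{e-BV} on the reduced space.

In this paper we prove a complete expansion in both situations, and we show that the answer is negative. The torsion of a Fourier component is in general larger, by a full power of $m$, than the torsion of the reduced space.

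\subsection{The difficulty}

For a circle action, the $m$-th Fourier component of the Kohn Laplacian has one relevant time scale, $t\sim m^{-1}$, and the quotient is an orbifold. Both facts fail for a torus. The operator induced on $X/\T$ has a potential of size $m^2$ which vanishes along the reduced space. So there is a second scale, $t\sim m^{-2}$, at which all of $X$ contributes. Moreover the dimension of the orbits jumps. Already for one fixed character, the general heat expansion of Br\"uning and Heintze \cite{BH} allows powers of $\log t$. To treat the torsion one needs an expansion which is uniform in $t$ and $m$ across both scales and all the strata. It cannot be found by integrating the asymptotics at a fixed $g\in\T$, since these are not uniform in $g$.

We introduce the parameters $\varepsilon$ and $u$ given by
\begin{equation}\label{e-par}
t=\varepsilon^2u,\qquad m\varepsilon u=1-u,\qquad \varepsilon>0,\quad 0<u<1 .
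\end{equation}
Near any orbit, the heat operator turns out to be a semiclassical operator with two Planck constants, $\varepsilon$ and $\varepsilon u$, whose symbol is smooth in $(\varepsilon,u)$. Its trace on a Fourier component is a sum over the lattice points of a polyhedron, and we show that this sum is smooth in $(\varepsilon,u)$ up to a monomial factor (Theorem~\ref{t-heat}).

\subsection{Main results}\label{s-main}

Let $X$ be a compact connected strongly pseudoconvex CR manifold of dimension $2n+1$, $n\ge1$, with Levi distribution $HX$. Let a torus $\T$ with Lie algebra $\mathfrak t$ act by CR automorphisms, and write $Y_X$ for the vector field of $Y\in\mathfrak t$. We assume that $R=\xi_X$ is transversal to $HX$ for some $\xi\in\mathfrak t$. Let $\eta$ be the one-form with kernel $HX$ and $\eta(R)=1$. We choose the sign of $\xi$ so that $d\eta$ is positive on $HX$.

Fix an invariant Hermitian metric $\langle\cdot|\cdot\rangle$ on $HX$, with fundamental form $\Theta$. We extend it to $TX$ by making $R$ a unit normal vector, and put $\iota_R\Theta=0$. Let $\Rd\in\operatorname{End}(T^{1,0}X)$ be the Hermitian matrix of $d\eta$ with respect to $\Theta$. Let $E$ be an equivariant CR vector bundle, locally spanned by $R$-invariant CR frames, with an invariant Hermitian metric.

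Let $\alpha\in\mathfrak t^*$ be a character of $\T$ with $\alpha(\xi)>0$. Rescaling $\xi$ does not change the Kohn Laplacian $\Box_b$, so we assume that $\alpha(\xi)=1$. Let $\Box_m$ be the restriction of $\Box_b$ to
\[
\Omega^{0,\bullet}_{m\alpha}(X,E)=\{\psi\in\Omega^{0,\bullet}(X,E);\ L_Y\psi=im\,\alpha(Y)\psi\ \text{ for all }Y\in\mathfrak t\},
\]
where $L_Y$ is the Lie derivative. With $N$ the number operator, put $\theta_m(z)=-\STr[N\Box_m^{-z}]$, the kernel being omitted. This function extends holomorphically to $z=0$, and $\exp(-\frac12\theta_m'(0))$ is the Fourier component of weight $m\alpha$ of the analytic torsion (Definition~\ref{d-tor}). When $\T$ acts effectively we put
\[
d=n+1-\dim\T .
\]

\begin{theorem}\label{t-1}
For every character $\alpha$ as above, there are an integer $L$ and periodic functions $a_j,b_j$ on $\mathbb Z$ such that, as $m\to+\infty$,
\begin{equation}\label{e-full}
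\theta_m'(0)\sim\sum_{j=0}^\infty m^{L-j}\big(a_j(m)\log m+b_j(m)\big).
\end{equation}
If $\T$ acts effectively and $d\Theta=0$, one can take $L=d+1$.
\end{theorem}

The condition $d\Theta=0$ holds for Sasakian metrics. We now assume it, and that $\T$ acts effectively, and describe the first terms. Let $X^\circ$ be the dense open set of points with finite stabilizer. We call $\alpha$ \emph{generic} if it does not vanish identically on any non-zero isotropy algebra. This excludes finitely many proper subspaces of $\mathfrak t^*$.

Let $(Y_a)$ be a basis of $\ker\alpha$. Write $(Y_a)_X=Y_a^H+\mu_aR$ with $Y^H_a\in HX$, and put $Y_a^\flat=\langle Y_a^H|\cdot\rangle$. On $X^\circ$, let $(\Lambda^{ab})$ be the inverse of the matrix $(\langle Y_a^H|Y_b^H\rangle)$. For generic $\alpha$, the reduced space
\[
M_\alpha=\mu^{-1}(0)/\T,\qquad\mu=(\mu_a),
\]
is a compact orbifold of real dimension $2d$, possibly empty, with symplectic form $d\eta$. For a two-form $\omega$, functions $\nu=(\nu_a)$ and $s>0$, put
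\begin{equation}\label{e-W}
\begin{split}
W(s;\omega,\nu)=-\frac{\rk E}{(2\pi s)^{\frac{n+d}2}}\int_{X^\circ}&\frac{\eta\wedge\Theta}{\vol(\T\cdot x)}\\
\wedge\exp\Big(s\omega-\frac s2\sum_{a,b}&\Lambda^{ab}\big(\nu_a+\tfrac12dY_a^\flat\big)\big(\nu_b+\tfrac12dY_b^\flat\big)\Big).
\end{split}
\end{equation}
Let $\omega^1$ and $\mu^1$ be the traces, divided by $\rk E$, of the curvature form and the moment of $E\otimes(\det T^{1,0}X)^{1/2}$ (see Section~\ref{s-setup}). Set
\[
W_0(s)=W(s;d\eta,\mu),\qquad
W_1(s)=\frac{\partial}{\partial\kappa}\Big|_{\kappa=0}W(s;d\eta+\kappa\omega^1,\mu+\kappa\mu^1),
\]
the derivative being taken under the integral sign. Let $D_j(z)=-M[W_j](z)$, where $M$ is the Mellin transformation of Section~\ref{s-mellin}.

\begin{theorem}\label{t-2}
Assume that $\T$ acts effectively, $d\Theta=0$ and $\alpha$ is generic. Then
\begin{equation}\label{e-lead}
\theta_m'(0)=m^{d+1}\big(D_0'(0)-2D_0(0)\log m\big)+O(m^d\log m).
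\end{equation}
If moreover the points with non-trivial finite stabilizer form a set of codimension at least $4$, then
\begin{equation}\label{e-two}
\begin{split}
\theta_m'(0)={}&\sum_{j=0}^1m^{d+1-j}\big(D_j'(0)-2D_j(0)\log m\big)\\
&+\frac{\rk E}2\int_{M_\alpha}\log\det\Big(\frac{m\Rd}{2\pi}\Big)e^{m\frac{d\eta}{2\pi}}+O(m^{d-1}\log m).
\end{split}
\end{equation}
\end{theorem}

If $\T=S^1$, then $W_0$ and $W_1$ are multiples of $1/s$. So $D_0=D_1=0$, and \eqref{e-two} becomes the formula of \cite{BV,HH}. For larger tori $D_0(0)$ need not vanish, as the three-sphere already shows (Section~\ref{s-ex}). For non-generic $\alpha$ we prove the expansion and bound its order, but we do not compute its coefficients. Compact connected groups and complex manifolds are treated in Corollary~\ref{c-G}.

Section 2 fixes the notation. Section 3 proves the uniform expansion of the heat trace and computes its first coefficients at both time scales. Section 4 defines the torsion, and Section 5 proves Theorems~\ref{t-1} and~\ref{t-2}.

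\section{Preliminaries}

\subsection{Notations}
We write $\N_0=\{0,1,2,\dots\}$ and $\R_+=[0,\infty[$. Schwartz spaces are denoted by $\cS$, and smoothness on a closed interval or orthant is meant up to the boundary. We use two classical facts. Functions in $\cS(\R_+^q)$ extend to $\cS(\R^q)$ by a continuous linear operator (Seeley). A smooth even function of $\tau$ is a smooth function of $\tau^2$, with continuous dependence (Whitney). Both remain true for functions with values in a Fr\'echet space. All our Laplacians are non-negative, so we regard $x\mapsto e^{-sx}$ as an element of $\cS(\R)$.

A sequence is \emph{eventually periodic} if it is periodic from some index on. Asymptotic statements will be proved on each residue class of $m$ modulo a common period.

\subsection{Set up and terminology}\label{s-setup}
Locally, the orbits of $R$ form a complex manifold \cite{BRT}, to which $E$ and $\Theta$ descend. Choose a coordinate $\varphi_0$ with $R=\partial/\partial\varphi_0$. Then $\eta=d\varphi_0+A$, with $A$ a one-form on the local quotient. On sections $e^{im\varphi_0}\psi$, with $\psi$ independent of $\varphi_0$, the operator $\Box_b$ acts as the Kodaira Laplacian of $L^m\otimes E$, where $L^m$ has the connection $d-imA$. See \cite[Section 3]{HH}; the computation is local and valid for all real $m$.

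The Chern connection on the local quotients gives a connection $\nabla^E$ with $\nabla^E_R=L_\xi$. We define its curvature form and its moment by
\[
(\nabla^E)^2=-i\omega^E,\qquad \nabla^E_{(Y_a)_X}-L_{Y_a}=-i\mu^E_a .
\]
Locally $T^{*0,\bullet}X\otimes E=S\otimes F$, where $S$ is the transversal spinor bundle and $F=E\otimes(\det T^{1,0}X)^{1/2}$. The forms $\omega^F$ and $\mu^F$ are globally defined, and $(\omega^1,\mu^1)=(\Tr\omega^F,\Tr\mu^F)/\rk E$.

Let $\phi$ be a real $(1,1)$-form with eigenvalues $\phi_j$ with respect to $\Theta$. Let $N_j$ be the number operator of the $j$-th eigendirection, and put $c(\phi)=\sum_j\phi_j(N_j-\frac12)$. The map $c$ is linear, and $c(\Theta)=N-\frac n2$. Let $\cF_j$ be the span of the products of at most $j$ operators $c(\phi)$, tensored with $\operatorname{End}E$. This is the filtration of Getzler \cite{Ge}. We have $[c(\phi),c(\phi')]\in\cF_1$, the supertrace vanishes on $\cF_{n-1}$, and on $T^{*0,\bullet}X$
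\begin{equation}\label{e-str}
\STr\big(c(\phi_1)\cdots c(\phi_n)\big)\frac{\Theta^n}{n!}=(-1)^n\phi_1\wedge\dots\wedge\phi_n .
\end{equation}
If $d\Theta=0$, the Lichnerowicz formula on the local quotients reads
\begin{equation}\label{e-Lich}
2\Box_m=(\nabla^H)^*\nabla^H+2c(m\,d\eta+\omega^F)+\tfrac14\mathrm{scal},
\end{equation}
where $\nabla^H$ is the covariant derivative along $HX$.

\section{Asymptotic expansion of heat kernels}

\subsection{Heat traces of the Kohn Laplacians}
Let $Y$ run over a basis of $\mathfrak t$, and put
\begin{equation}\label{e-ell}
\mathcal C_m=\sum_Y\big(-iL_Y-m\alpha(Y)\big)^2 .
\end{equation}
The operator $\Box_b+\mathcal C_m$ is elliptic on $X$, its principal symbol is scalar and independent of $m$, and it equals $\Box_m$ on $\Omega^{0,\bullet}_{m\alpha}(X,E)$. Hence $\Box_m$ has discrete spectrum, the number of its eigenvalues below $x$ is polynomially bounded in $(x,m)$, and its wave equation has a finite propagation speed independent of $m$.

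We write $\Tr^{(q)}$ for the trace on $(0,q)$-forms of weight $m\alpha$, and put
\[
Z_m(t)=\STr[Ne^{-t\Box_m}].
\]
The main technical result of the paper is the following.

\begin{theorem}\label{t-heat}
There is an integer $L$ with the following property. Let $f\in\cS(\R)$, and let $\chi\in C^\infty(X)$ be invariant. There is an eventually periodic sequence $\Phi_m\in C^\infty([0,2]\times[0,1])$ such that, with $(\varepsilon,u)$ given by \eqref{e-par},
\[
\Tr^{(q)}[f(t\Box_m)\chi]=(\varepsilon u)^{-L}\Phi_m(\varepsilon,u)+O(t^\infty)
\]
uniformly for $m\ge1$ and $0<t\le1/m$. The period does not depend on $(f,\chi)$, and $\Phi_m$ is a continuous bilinear function of $(f,\chi)$.
\end{theorem}

Put $h=\sqrt t$, $\tau=\sqrt u$, $\sigma=hm$ and $\lambda=tm$. Then \eqref{e-par} says that
\begin{equation}\label{e-rel}
h=\varepsilon\tau,\qquad \sigma=\tau^{-1}-\tau,\qquad\lambda=\varepsilon(1-\tau^2).
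\end{equation}
In particular $\varepsilon=\lambda+h\tau\le2$. For $\sigma\le1$, $\tau$ is a smooth positive function of $\sigma$, and $\varepsilon=\sigma/(m\tau)$. For $\sigma\ge1$, $u$ is a smooth function of $y=\sigma^{-2}=u/(1-u)^2$, and $\varepsilon=\lambda/(1-u)$. So, on each residue class and for large $m$, the trace in Theorem~\ref{t-heat} equals, up to $O(t^\infty)$,
\begin{align}
&m^L\sigma^{-L}\Psi^-(\sigma,1/m)&&\text{for }0<t\le m^{-2},\label{e-minus}\\
&m^L\Psi^+(\lambda,y),\quad\lambda y=1/m,&&\text{for }m^{-2}\le t\le m^{-1},\label{e-plus}
\end{align}
with $\Psi^\pm\in C^\infty([0,1]^2)$. In particular, it has an expansion in integer powers of $m$ when either $tm$ or $tm^2$ is fixed.

\subsection{Equivariant trivializations}\label{s-triv}
Fix $x_0\in X$, with stabilizer $H$ and isotropy algebra $\mathfrak h$. Since $\xi\notin\mathfrak h$ and $\alpha(\xi)=1$, we can choose $\mathfrak l\subset\ker\alpha$ with $\mathfrak t=\R\xi\oplus\mathfrak l\oplus\mathfrak h$. Put $l=\dim\mathfrak l$ and $n'=n-l$. If $B$ is a slice at $x_0$, the map $(\varphi_0,\varphi,v)\mapsto\exp(\varphi_0\xi+\varphi)v$ is a local diffeomorphism of $\R\times\mathfrak l\times B$ onto the tube $\T\times_HB$. We need the following form of the equivariant Darboux theorem.

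\begin{lemma}\label{l-darboux}
There are a slice $B$ and coordinates $v=(p,z)\in\R^l\times\C^{n'}$ on it, with $z(x_0)=0$, such that $H$ fixes $p$ and acts on $z_j$ by a character $\beta_j$, and
\begin{equation}\label{e-A}
\eta=d\varphi_0+A,\qquad A=p\cdot d\varphi+\frac i2\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j).
\end{equation}
\end{lemma}

\begin{proof}
For any slice, $\eta=d\varphi_0+A$, where $A$ is a form on $\mathfrak l\times B$ invariant under $\mathfrak l\times H$, and $dA$ is symplectic. By invariance the $\mathfrak l$-orbits are isotropic. Hence $H_{x_0}X=\mathfrak l\oplus J\mathfrak l\oplus\C^{n'}$, where the last summand is the symplectic orthogonal of the first two. The group $H$ acts trivially on the first two summands and diagonally on the last. Take $B$ tangent to $J\mathfrak l\oplus\C^{n'}$. In suitable linear coordinates, $dA$ agrees along $\mathfrak l\times\{x_0\}$ with the differential of the form in \eqref{e-A}.

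Apply Moser's argument with the radial homotopy of $B$. It commutes with $\mathfrak l\times H$, and it makes the two symplectic forms equal near $\mathfrak l\times\{x_0\}$. The primitives then differ by a closed invariant form, that is, by $p_0\cdot d\varphi+d\rho$ with $p_0$ constant and $\rho(v)$ invariant. We absorb $p_0$ in $p$ and $\rho$ in $\varphi_0$.
\end{proof}

We trivialize $T^{1,0}X$ and $E$ by unitary frames which are invariant under translations and in which $H$ acts by constant diagonal matrices. We also absorb the square root of the volume density in the sections. On $e^{im\varphi_0}\psi(\varphi,v)$, the Kohn Laplacian then acts as
\begin{equation}\label{e-P}
P_m=\sum_{|I|\le2}c_I(v)\nabla_I,\qquad\nabla_j=\partial_j-imA_j,
\end{equation}
where $\nabla_I$ is an ordered product and the matrices $c_I$ do not depend on $m$. For all real $m$, this operator is symmetric and non-negative for the Lebesgue measure, and its principal symbol is scalar and elliptic.

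Let $0\le\varrho(v)\le1$ be an invariant cut-off function which equals $1$ on a smaller slice. We replace $P_m$ by $\varrho P_m\varrho+\sum_j\nabla_j^*(1-\varrho^2)\nabla_j$. This is a uniformly elliptic operator on $\R^{2n}$ with the same properties, and its coefficients have bounded derivatives.

Let $P_m^0$ be its restriction to functions independent of $\varphi$, acting on $L^2(\R^l\times\C^{n'})$. The sections of weight $m\alpha$ on the tube correspond to the functions $\psi(v)$ of weight $m\alpha$ under $H$. On the smaller tube, $\Box_m$ corresponds to $P^0_m$.

\subsection{Local kernels on equivariant trivializations}
We rescale as in \cite[Section 1.6]{MM}, but keep $h$ and $\lambda$ as independent parameters.

\begin{lemma}\label{l-kernel}
For $f\in\cS(\R)$ and $h>0$, the kernel of $f(h^2P_m)$ is
\[
h^{-2n}\exp\Big(im\int_{x'}^xA\Big)K\Big(x',\frac{x-x'}h;h,h^2m\Big),
\]
the integral being taken along the segment. Here $K(x',\cdot\,;h,\lambda)\in\cS(\R^{2n})$ depends smoothly on $(x',h,\lambda)\in\R^{2n+2}$ and continuously on $f$. It is independent of the $\varphi$-component of $x'$, and
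\[
K(x',-Z;-h,\lambda)=K(x',Z;h,\lambda).
\]
\end{lemma}

\begin{proof}
Conjugate by the exponential factor and put $x=x'+hZ$. Since $dA$ is constant, $h^2P_m$ becomes
\[
Q=\sum_Ih^{2-|I|}c_I(x'+hZ)\nabla^\lambda_I,\qquad\nabla^\lambda=d-\tfrac{i\lambda}2\iota_ZdA,\quad\lambda=h^2m.
\]
This operator is defined and non-negative for all real $h$ and $\lambda$. It is unchanged under $(Z,h)\mapsto(-Z,-h)$. We have $K=f(Q)\delta_0$.

On any unit ball, a gauge transformation makes the coefficients of $\nabla^\lambda$ bounded. So the elliptic estimates for $Q$ hold globally in the Sobolev spaces defined by $\nabla^\lambda$, locally uniformly in the parameters. The resolvent $(Q-w)^{-1}$ therefore gains two derivatives in these spaces, with norm polynomially bounded in $|w|$ and $|\operatorname{Im}w|^{-1}$. For $j\in\mathbb Z$ let
\[
\mathcal H^j=\{\psi;\ Z^\gamma\psi\in H^j(\R^{2n})\text{ for all }\gamma\}.
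\]
Using $\nabla^\lambda$ in place of $d$ gives the same Fr\'echet space. The commutators $[Q,Z_i]$ are of first order in $\nabla^\lambda$, with bounded coefficients. Hence the resolvent maps $\mathcal H^j$ to $\mathcal H^{j+2}$, with polynomial bounds in each seminorm. The derivatives of $Q$ in the parameters map $\mathcal H^{j+2}$ to $\mathcal H^j$. So the resolvent is smooth in the parameters, with bounds of the same kind.

By the Helffer--Sj\"ostrand formula, $f(Q):\mathcal H^j\to\mathcal H^j$ is smooth in the parameters and continuous in $f$. Apply this to $(1+x)^kf(x)$, and compose with $(1+Q)^{-k}$. Since $\delta_0\in\mathcal H^{-n-1}$ and $\bigcap_j\mathcal H^j=\cS$, the lemma follows.
\end{proof}

Let $\chi(v)$ be invariant with compact support. The coefficients of $A$ are linear, so $\int_{x'}^xA=A(\frac{x+x'}2)\cdot(x-x')$. Hence $f(h^2P_m)\chi$ has the ordinary Weyl symbol $\mathbf a(v,\zeta;h,\lambda)$, where $\zeta=(\zeta_\varphi,\zeta_p,\zeta_z)$ is the symbol of $-ih\nabla$ and
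\begin{equation}\label{e-symbol}
\mathbf a(v,\zeta;h,\lambda)=\int e^{-iZ\cdot\zeta}(\chi K)\big(x-\tfrac h2Z,Z;h,\lambda\big)\,dZ,\qquad x=(\varphi,v).
\end{equation}
This is a Schwartz function of $(v,\zeta)$. It is smooth in $(h,\lambda)$ and unchanged under $(\zeta,h)\mapsto(-\zeta,-h)$. The Weyl symbol of $f(h^2P_m^0)\chi$ is obtained by setting the frequency dual to $\varphi$ equal to zero, that is, by putting
\begin{equation}\label{e-zero}
\zeta_\varphi=-\sigma p .
\end{equation}

\subsection{Diagonal matrix elements and lattice sums}
Let $a$ be the annihilation operator on $L^2(\R)$, with $[a,a^*]=1$, and let $(e_\gamma)_{\gamma\in\N_0}$ be the Hermite basis. For $b\in\cS(\C)$, let $\operatorname{Op}_\delta(b)$ be the Weyl quantization in which the coordinate $w$ is the symbol of $\sqrt\delta\,a$.

\begin{lemma}\label{l-fock}
There is a continuous linear map $b\mapsto\mathbf F$ from $\cS(\C)$ to $C^\infty([0,2],\cS(\R_+))$ such that $(\operatorname{Op}_\delta(b)e_\gamma|e_\gamma)=\mathbf F(\delta\gamma;\delta)$ for $0<\delta\le2$ and $\gamma\in\N_0$.
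\end{lemma}

\begin{proof}
First consider the anti-Wick operator $\operatorname{Op}_\delta(e^{\frac\delta2\partial_w\partial_{\bar w}}b)$. Let $\bar b(\rho)$ be the mean of $b$ over the circle $|w|^2=\rho$. Extend it to $\cS(\R)$ and write $\bar b(\rho)=\int e^{i\rho s}\hat b(s)\,ds$. The diagonal matrix elements of this operator are
\[
\frac1{\gamma!}\int_0^\infty\bar b(\delta\rho)\rho^\gamma e^{-\rho}d\rho=\int\hat b(s)(1-i\delta s)^{-1}\,\mathbf e(x,\delta,s)\,ds,\qquad x=\delta\gamma,
\]
where
\[
\mathbf e=(1-i\delta s)^{-x/\delta}=\exp\Big(ixs\int_0^1\frac{dr}{1-i\delta sr}\Big).
\]
For $x,\delta\ge0$ the function $\mathbf e$ is smooth, $|\mathbf e|\le1$, and its derivatives grow polynomially in $(x,s)$. Also $x\mathbf e=-i(1-i\delta s)\partial_s\mathbf e$. Integration by parts in $s$ shows that the right side is a Schwartz function of $x\in\R_+$, smooth in $\delta\ge0$.

Now write $b=b_1+b_2$, where $b_1$ is obtained by cutting off the Fourier transform of $b$ smoothly at frequencies of size $\delta^{-1/2}$. Then $\operatorname{Op}_\delta(b_1)$ is the anti-Wick operator of $e^{-\frac\delta2\partial_w\partial_{\bar w}}b_1$, which is a Schwartz function smooth in $\delta\ge0$. So the first step applies to it. The family $b_2$ vanishes to infinite order at $\delta=0$ in $\cS$. Hence the numbers $r_\gamma(\delta)=(\operatorname{Op}_\delta(b_2)e_\gamma|e_\gamma)$ and their derivatives are $O(\delta^k(1+\gamma)^{-k})$ for all $k$. They are interpolated by $\sum_\gamma r_\gamma(\delta)\vartheta(x/\delta-\gamma)$, where $\vartheta\in C_0^\infty(]-\frac12,\frac12[)$ and $\vartheta(0)=1$. This function is Schwartz in $x$ and flat at $\delta=0$.
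\end{proof}

By taking tensor products, the lemma extends to $\cS(\C^q)$, with a separate parameter $\delta_j$ for each factor.

Call a function \emph{admissible} if it belongs to $C^\infty([0,2]\times[0,1],\cS(\R_+^q))$, the parameters being $(\varepsilon,u)$. We omit them from the notation.

\begin{lemma}\label{l-sum}
Let $\beta_0,\dots,\beta_q,\alpha$ be characters of a compact abelian Lie group, written additively. Let $\mathbf F$ be admissible, and let each $\delta_j$ be $\varepsilon$ or $\varepsilon u$. Then, whenever $m\varepsilon u=1-u$,
\[
\sum_{\gamma\in\N_0^q,\ \beta_0+\sum\gamma_j\beta_j=m\alpha}\mathbf F(\delta_1\gamma_1,\dots,\delta_q\gamma_q)=(\varepsilon u)^{-q-1}\Phi_m(\varepsilon,u).
\]
Here $\Phi_m\in C^\infty([0,2]\times[0,1])$ depends linearly and continuously on $\mathbf F$, and this linear map is eventually periodic in $m$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $f\in\cS(\R_+)$, the function $\delta\sum_{k\ge0}f(\delta k)$ is smooth for $\delta\ge0$ and depends continuously on $f$. Indeed, it has an asymptotic power series by the Euler--Maclaurin formula, and applying $\delta\partial_\delta$ replaces $f$ by $(xf)'$. So summing an admissible function freely over one variable gives $\delta^{-1}$ times an admissible function of the other variables.

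\emph{Step 2.} Regard $m$ as one more variable $\gamma_{q+1}$, with $\delta_{q+1}=\varepsilon u$. Since $\delta_{q+1}m\in[0,1]$, we may multiply $\mathbf F$ by a cut-off function of this variable. The solutions $\gamma\in\N_0^{q+1}$ of the constraint form a finite union of translates of a finitely generated monoid, by Dickson's lemma. By \cite{ES}, such a set is a finite \emph{disjoint} union of sets
\[
v_0+\N_0v_1+\dots+\N_0v_j,\qquad v_i\in\N_0^{q+1},
\]
with $v_1,\dots,v_j$ linearly independent. Consider one such set, and write $\gamma=v_0+\sum k_iv_i$.

Put $\delta^{(i)}=\varepsilon$ if $v_i$ has a non-zero entry in a position where the scale is $\varepsilon$, and $\delta^{(i)}=\varepsilon u$ otherwise. The arguments of $\mathbf F$ are affine functions of the variables $x_i=\delta^{(i)}k_i$. Their coefficients are non-negative and smooth in $(\varepsilon,u)$, and the sum of the arguments is at least $\sum x_i$. Thus $\mathbf F$ becomes an admissible function of $x$.

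The only remaining constraint is $m=m_0+\sum m_ik_i$, where $m_i$ is the last entry of $v_i$. We sum over the variables with $m_i=0$ by Step 1. If no variable is left, the set contributes for one value of $m$ only. Otherwise let $m_*$ be the product of the remaining $m_i$, and split each $k_i$ into residue classes modulo $m_*/m_i$. We are left with finitely many sums of admissible functions over
\[
k_1+\dots+k_j=k,\qquad k=(m-m')/m_*,
\]
with $m'$ fixed. Such a sum is empty unless $k\in\N_0$.

\emph{Step 3.} We merge two variables at a time. Order them so that the ratio $\delta/\delta'$ of their scales is $1$ or $u$. Extend $\mathbf F$ to a Schwartz function on the whole space. Then, for $k\ge0$,
\[
\sum_{k_1+k_2=k}\mathbf F(\delta k_1,\delta'k_2)=\sum_{i\ge0}\mathbf F(\delta k-\delta i,\delta'i)-\sum_{i\ge1}\mathbf F(-\delta i,\delta'k+\delta'i).
\]
The functions $\mathbf F(x'-\frac\delta{\delta'}x,x)$ and $\mathbf F(-\frac\delta{\delta'}x,x'+x)$ are admissible in $(x,x')\in\R_+^2$. By Step 1, the right side equals $\delta'^{-1}(\mathbf F_1(\delta k)-\mathbf F_2(\delta'k))$ with $\mathbf F_1,\mathbf F_2$ admissible. Any other variables are carried along unchanged.

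By induction we arrive at finitely many terms $\mathbf F(\varepsilon uk)$ and $\mathbf F(\varepsilon k)$, each multiplied by at most $q+1$ factors $\varepsilon^{-1}$ or $(\varepsilon u)^{-1}$. Finally,
\[
\varepsilon uk=\frac{1-u-\varepsilon um'}{m_*},\qquad\varepsilon k=\frac{u^{-1}-1-\varepsilon m'}{m_*}.
\]
After extending $\mathbf F$ to $\cS(\R)$, both kinds of terms are smooth on $[0,2]\times[0,1]$, the second being flat at $u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-heat}}
By an invariant partition of unity, we may assume that $\chi$ is supported inside one of the smaller tubes. We first compute the trace of $f(tP_m^0)\chi$ on the functions of weight $m\alpha$ under $H$.

Put $\delta=\varepsilon u$. In each variable $z=z_j$, introduce
\[
a=\frac{\bar z}{2\sqrt\delta}+\sqrt\delta\,\partial_z,\qquad a'=\frac z{2\sqrt\delta}+\sqrt\delta\,\partial_{\bar z}.
\]
These are two independent annihilation operators on $L^2(\C)$. Their joint Hermite basis is the Fock--Darwin basis of a charged oscillator in a magnetic field. We obtain an orthonormal basis $e_{\gamma,\gamma'}$ of $L^2(\C^{n'})$, in which $e_{\gamma,\gamma'}$ has $H$-weight $\sum_j(\gamma_j-\gamma_j')\beta_j$.

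Let $w$ and $w'$ be the symbols of $\sqrt\delta\,a$ and $\sqrt\varepsilon\,a'$. By \eqref{e-A}, $\nabla_{\bar z}=\partial_{\bar z}+\frac m2z$. We use the symbol of $h\nabla_{\bar z}$ as a complex coordinate for $\zeta_z$. Since $h=\varepsilon\tau$ and $m\delta=1-\tau^2$, we get
\begin{equation}\label{e-matrix}
z=\bar w+\tau w',\qquad\zeta_z=-\frac\tau2\,\bar w+\Big(1-\frac{\tau^2}2\Big)w'.
\end{equation}
This substitution is smooth in $\tau\in[-1,1]$ and has determinant one. This is the reason for the choice \eqref{e-par}.

Take the partial trace over $L^2(\R^l_p)$, use \eqref{e-zero}, and substitute $p=\tau p'$. We obtain $(2\pi\varepsilon)^{-l}$ times the operator on $L^2(\C^{n'})$ with Weyl symbol
\[
b(w,w';\varepsilon,\tau)=\int\mathbf a\big(\tau p',z,-(1-\tau^2)p',\zeta_p,\zeta_z;\,\varepsilon\tau,\varepsilon(1-\tau^2)\big)\,dp'\,d\zeta_p ,
\]
where $(z,\zeta_z)$ is given by \eqref{e-matrix}. The numbers $\tau$ and $1-\tau^2$ never vanish together. So $b$ is a Schwartz function of $(w,w')$, smooth in $(\varepsilon,\tau)\in[0,2]\times[-1,1]$.

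The symmetry of $\mathbf a$ gives $b(w,-w';\varepsilon,-\tau)=b(w,w';\varepsilon,\tau)$. Diagonal matrix elements do not change under $w'\mapsto-w'$. So we may replace $b$ by its even part in $\tau$, which is smooth in $u$. By Lemma~\ref{l-fock}, the diagonal matrix elements of the partial trace are
\begin{equation}\label{e-diag}
(2\pi\varepsilon)^{-l}\,\mathbf F(\varepsilon u\gamma,\varepsilon\gamma'),
\end{equation}
where $\mathbf F$ is admissible and takes values in the endomorphisms of the fibre. We decompose the fibre into characters of $H$ and apply Lemma~\ref{l-sum}. This proves the theorem for $P_m^0$, with no error term.

It remains to compare $P_m^0$ with $\Box_m$. Write $f=f_0+f_1$, where $f_0(r^2)$ is obtained by cutting off the Fourier transform of $r\mapsto f(r^2)$ smoothly to $[-c/h,c/h]$. For small $c$, finite propagation speed shows that $f_0(t\Box_m)\chi$ and $f_0(tP_m^0)\chi$ have the same trace in weight $m\alpha$. We have $f_1=O(h^\infty)$ in $\cS(\R_+)$. In both settings the trace associated with $f_1$ is bounded by a seminorm of $f_1$ times a fixed power of $h^{-1}$, because $m\le h^{-2}$ and $(\varepsilon u)^{-1}\le2h^{-2}$. The theorem follows.\qed

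\subsection{The first coefficients of the heat trace}
In this subsection $\T$ acts effectively and $d\Theta=0$. Then $H$ acts effectively on $\C^{n'}$, so the $\beta_j$ span $\mathfrak h^*$. Note that $n'-\dim\mathfrak h=d$.

\begin{theorem}\label{t-order}
For every $\alpha$, every $f\in\cS(\R)$ and every $s>0$,
\[
\Tr[f(\Box_m/m)]=O(m^d),\qquad Z_m(s/m^2)=O(m^{d+1}).
\]
\end{theorem}

\begin{proof}
For $t=1/m$ we have $\varepsilon\to1$ and $\varepsilon u\sim1/m$. For fixed $\gamma'$, the weight condition imposes $\dim\mathfrak h$ independent linear equations on $\gamma$. So the sum of the terms \eqref{e-diag} is $O(m^{n'-\dim\mathfrak h})=O(m^d)$.

For $t=s/m^2$, the parameters $\sigma$ and $u$ are fixed, and $h$ and $\varepsilon$ are constant multiples of $1/m$. By \eqref{e-Lich}, the operator $Q$ of Lemma~\ref{l-kernel}, with $\lambda=\sigma h$, has the form $Q_0+hQ_1+h^2Q_2$. Here $Q_j$ is smooth in $h$ with coefficients in $\cF_j$, and $Q_0$ is scalar. Differentiating the resolvent at $h=0$ shows that the $j$-th Taylor coefficient of $K$ has values in $\cF_j$. The passage from $K$ to $\mathbf F$ acts on each matrix entry separately. Hence
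\[
\mathbf F=\sum_{j<n-1}\varepsilon^j\mathbf F_j+O(\varepsilon^{n-1})\quad\text{in }\cS,
\]
where $\mathbf F_j$ has values in $\cF_j$. The contribution of the tube to $Z_m$ is
\[
(2\pi\varepsilon)^{-l}\int_Hg^{-m\alpha}\sum_{\gamma,\gamma'}g^{\sum(\gamma_i-\gamma'_i)\beta_i}\STr\big(Ng^*\mathbf F(\varepsilon u\gamma,\varepsilon\gamma')\big)\,dg .
\]
Without using any cancellation, this is $O(m^{l+2n'-\dim\mathfrak h})=O(m^{n+d})$. So the remainder $O(\varepsilon^{n-1})$ contributes $O(m^{d+1})$.

On forms, $g^*$ acts by $\prod_i(1+(g^{-\beta_i}-1)N_i)$. Expand the product. Since $\STr$ vanishes on $\cF_{n-1}$, the function $\mathbf F_j$ only occurs multiplied by $\prod_{i\in I}(g^{-\beta_i}-1)$ with $|I|\ge n-1-j$. For each $i\in I$, sum by parts in $\gamma_i$. This gives a difference of $\mathbf F_j$, which is $O(1/m)$ in $\cS$, and a boundary term, in which $\gamma_i$ is fixed. The integral over $H$ still imposes $\dim\mathfrak h$ independent equations on $\gamma'$. So each $i\in I$ gains a factor $1/m$. The contribution of $\varepsilon^j\mathbf F_j$ is therefore $O(m^{n+d-j-|I|})=O(m^{d+1})$.
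\end{proof}

For the rest of this subsection $\alpha$ is generic. If $\mathfrak h\ne0$ at $x_0$, there is $Y\in\mathfrak h$ with $\alpha(Y)=1$. Then $Y-\xi\in\ker\alpha$ and $\eta((Y-\xi)_X)=-1$ at $x_0$. Thus $\mu^{-1}(0)\subset X^\circ$. In a tube with $\mathfrak h=0$ we have $\mathfrak l=\ker\alpha$, $n'=d$, and $M_\alpha$ is $\{p=0\}/H$. Put
\begin{equation}\label{e-U}
U(\lambda)=\rk E\int_{M_\alpha}\Tr\big[(1-e^{\lambda\Rd})^{-1}\big]e^{\frac{d\eta}{2\pi}}=\frac{U_{-1}}\lambda+U_0+O(\lambda).
\end{equation}
Here $U_0=\frac n2\rk E\int_{M_\alpha}e^{d\eta/2\pi}$.

\begin{theorem}\label{t-U}
For fixed $\lambda>0$ we have $Z_m(\lambda/m)=m^dU(\lambda)+O(m^{d-1})$. Moreover $\frac n2\STr[e^{-t\Box_m}]=m^dU_0+O(m^{d-1})$.
\end{theorem}

\begin{proof}
The second supertrace is independent of $t$, so we take $t=\lambda/m$ in both. By Theorem~\ref{t-heat}, an error $o(m^d)$ is enough.

For $\psi$ of weight $m\alpha$ we have $\nabla_{Y_a^H}\psi=-im\mu_a\psi+O(|\psi|)$. So \eqref{e-Lich} gives
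\[
m^2\|\mu\psi\|^2\le C\big((\Box_m\psi|\psi)+m\|\psi\|^2\big).
\]
Summing over eigenforms and using Theorem~\ref{t-order}, we see that a function $\chi$ supported in $\{\mu\ne0\}$ contributes $O(m^{d-1})$.

It remains to treat tubes with $H$ finite, where the projection onto the weight $m\alpha$ is $|H|^{-1}\sum_gg^{-m\alpha}g^*$. After the partial trace over $p$, the kernel on $\C^d$ is $O(h^{-2d})$ and decays rapidly in $z$ and $(z-z')/h$. An element $g\ne1$ fixes a proper complex subspace of $\C^d$, so it contributes $O(m^{d-1})$.

For $g=1$, the trace of $f(tP_m^0)\chi$ over the variables $(p,z)$ is
\[
(2\pi h)^{l-2n}\int\mathbf a(p,z,-\sigma p,\zeta_p,\zeta_z;h,\lambda)\,dp\,dz\,d\zeta_p\,d\zeta_z .
\]
Take $-\sigma p$ as a new variable, and note that $\sigma\to\infty$. By Fourier inversion in \eqref{e-symbol}, this equals
\[
\Big(\frac{2\pi}m\Big)^l\int_{p=0}\chi\,h^{-2n}K(x,0;0,\lambda)\,dz+o(m^d).
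\]
For $f(x)=e^{-x}$, the density $h^{-2n}K(x,0;0,\lambda)\,dx$ is the heat kernel of the flat model with constant curvature. By \cite[Theorem 1.6.1]{MM} it equals
\[
\frac{e^{-\lambda\sum r_jN_j}}{\prod_j(1-e^{-\lambda r_j})}\,\frac1{n!}\Big(\frac{m\,d\eta}{2\pi}\Big)^n,
\]
where the $r_j$ are the eigenvalues of $\Rd$. The supertrace of the first factor is $\rk E$, and its supertrace against $N$ is $\rk E\sum_j(1-e^{\lambda r_j})^{-1}$. By \eqref{e-A}, the factor $(2\pi/m)^l$ cancels the $(p,\varphi)$-part of the Liouville form. The theorem follows.
\end{proof}

\begin{theorem}\label{t-W}
The integrals defining $W_0(s)$ and $W_1(s)$ converge absolutely, and $Z_m(s/m^2)=m^{d+1}W_0(s)+O(m^d)$ for fixed $s>0$. Under the codimension assumption of Theorem~\ref{t-2},
\[
Z_m(s/m^2)=m^{d+1}W_0(s)+m^d\big(W_1(s)+U_0\big)+O(m^{d-1}).
\]
\end{theorem}

\begin{proof}
Write $N=c(\Theta)+\frac n2$. By Theorem~\ref{t-U}, the constant $\frac n2$ accounts for $m^dU_0$. Put $\hbar=1/m$. We study $\STr[c(\Theta)e^{-s\hbar^2\Box_m}\chi]$, first for $\chi$ supported in a tube with $H$ finite.

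\emph{Step 1: the operator on the slice.} The slice has dimension $n+d$ and carries the quotient metric of $X/\T$. On the local quotients by $R$, the fields $Y_a^H$ are holomorphic Killing fields. On the spinor bundle, their covariant derivative minus their Lie derivative is $\frac i2c(dY_a^\flat)$. Hence, on sections of weight $m\alpha$,
\[
\nabla_{Y_a^H}=-im\mathcal M_a,\qquad\mathcal M_a=\mu_a+\hbar\mu_a^F-\tfrac\hbar2c(dY_a^\flat).
\]
Split $HX$ into the span of the $Y_a^H$ and its orthogonal complement, and absorb the square root of the orbit volume in the sections. By \eqref{e-Lich}, on the slice,
\begin{equation}\label{e-red}
\hbar^2\Box_m=\tfrac12\hbar^2\nabla^*\nabla+\tfrac12\sum\Lambda^{ab}\mathcal M_a\mathcal M_b+\hbar\,c(d\eta+\hbar\omega^F)+\hbar^2\rho .
\end{equation}
Here $\rho$ is a scalar function, and $\nabla=d-imA'+\Gamma^S+\Gamma^F$ is the quotient connection. The form $A'$ is real, $\Gamma^S$ has values in the operators $ic(\phi)$, and $\Gamma^F$ has values in $\operatorname{End}F$.

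This is a semiclassical operator with scalar principal symbol. Its heat operator has a Weyl symbol $\sum_j\hbar^j\mathbf h_j$, determined recursively by the heat equation. In \eqref{e-red} each factor $c(\cdot)$ comes with a factor $\hbar$, so $\mathbf h_j$ has values in $\cF_j$.

Suppose that $g\in H\setminus\{1\}$ fixes a subspace of real codimension $2k$. Then $g^*$ acts on the fibre by an element of $\cF_k$. The trace of $g^*$ composed with a semiclassical operator whose symbol is bounded in $\cS$ is $O(m^{n+d-2k})$, by the decay of the kernel off the diagonal. Only the terms with $j\ge n-1-k$ have non-zero supertrace. So $g$ contributes $O(m^{d+1-k})$. This is within the stated errors, since $k\ge1$ always and $k\ge2$ under the codimension assumption.

The element $g=1$ contributes the integral over $X/\T$ of $\chi$ times the density
\begin{equation}\label{e-dens}
|2\pi\hbar|^{-n-d}\sum_{j\ge n-1}\hbar^j\int\STr\big(c(\Theta)\mathbf h_j\big)\,d\zeta .
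\end{equation}

\emph{Step 2: the terms $j=n-1$ and $j=n$.} Say that $\hbar^j\cF_i$ has defect $j-i$. Defects add in products. The corrections in the Moyal product, and the commutators of the operators $\hbar c(\phi)$, raise the defect. So, modulo positive defect, the heat symbol is the exponential of $-s$ times the symbol of \eqref{e-red}, computed as if all terms commuted.

The Gaussian integral in $\zeta$ removes $A'$ and the connection forms by translation, and gives $(2\pi/s)^{(n+d)/2}$. By \eqref{e-str}, we then replace $\hbar c(\phi)$ by $-\phi$ and $c(\Theta)$ by $-\Theta$, and take the part of top degree. Also $\int_{X/\T}=\int_X\vol(\T\cdot x)^{-1}\eta\wedge\Theta^n/n!$. Thus the term $j=n-1$ of \eqref{e-dens} is $m^{d+1}$ times the integrand of $W_0(s)$.

The bundle $F$ enters through $\hbar\Gamma^F$, $\hbar\mu^F$ and $\hbar^2c(\omega^F)$, each of defect one. Terms of defect at least two do not contribute for $j\le n$. So the part of the term $j=n$ which involves these data is linear in them, and it is given by the same commutative computation. By \eqref{e-red}, it is $m^d$ times the integrand of $W_1(s)$.

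The rest of the term $j=n$ is obtained by setting $\Gamma^F$, $\mu^F$ and $\omega^F$ equal to zero. We claim that it vanishes. The conjugate-linear Hodge operator maps $S$ to itself. It is parallel, exchanges the degrees $q$ and $n-q$, and anticommutes with $c(\phi)$ for real $\phi$. So it intertwines the operators \eqref{e-red} for $\hbar$ and $-\hbar$. The expansion \eqref{e-dens} is real and holds for both signs of $\hbar$. It is therefore multiplied by $(-1)^{n+1}$ when $\hbar$ changes sign, which proves the claim.

\emph{Step 3: the singular orbits.} If $X^\circ=X$ the proof is finished. Otherwise let $\mathrm r(x)$ be the distance to $X\setminus X^\circ$, and put
\[
V(x)=\inf\big\{\tfrac12\big|\zeta|_{HX}\big|^2;\ \zeta\in T_x^*X,\ \zeta(Y_X)=\alpha(Y)\text{ for all }Y\in\mathfrak t\big\}.
\]
On $X^\circ$ we have $V=\frac12\sum\Lambda^{ab}\mu_a\mu_b$, and $V=+\infty$ elsewhere. In each of the finitely many non-zero isotropy algebras, choose $Y$ with $\alpha(Y)=1$. At each $x$, one of these satisfies $|Y_X(x)|\le C\mathrm r(x)$. Since $\zeta(Y_X)=\zeta(R)=1$, we get
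\begin{equation}\label{e-V}
1+V\ge c\,\mathrm r^{-2}.
\end{equation}
The functions $\Lambda^{ab}$ and $\vol(\T\cdot x)^{-1}$ are bounded by a power of $\mathrm r^{-1}$. Indeed, in a linear slice model the Gram determinant of the fields $Y_X$ is comparable to a polynomial which vanishes exactly outside $X^\circ$, so the {\L}ojasiewicz inequality applies. The integrands of $W_0$ and $W_1$ contain the factor $e^{-sV}$, so they are integrable.

For small $r>0$, choose invariant functions $0\le\chi_r\le1$, equal to $1$ near $X\setminus X^\circ$ and supported in $\{\mathrm r\le r\}$, whose derivatives are bounded by powers of $r^{-1}$. Suppose that $f$ has compact support below $\inf_{\supp\chi_r}V$. With $\mathcal C_m$ as in \eqref{e-ell}, the semiclassical operator $f(\hbar^2(\Box_b+\mathcal C_m))\chi_r$ is microsupported in a compact set on which $\hbar^2\mathcal C_m$ is elliptic. Up to $O(\hbar^\infty)$ in trace norm, it is therefore a left multiple of $\mathcal C_m$, which annihilates the forms of weight $m\alpha$. Hence $\Tr^{(q)}[f(\hbar^2\Box_m)\chi_r]=O(\hbar^\infty)$.

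By \eqref{e-V}, $e^{-sx}$ is the sum of such an $f$ and a function which is $O(r^\infty)$ in $\cS(\R_+)$. By the continuity statement in Theorem~\ref{t-heat}, every coefficient in the expansion of $\Tr^{(q)}[e^{-s\hbar^2\Box_m}\chi_r]$ in powers of $m$ is $O(r^\infty)$. We apply Steps 1 and 2 to $1-\chi_r$ and let $r\to0$ in each coefficient. The theorem follows.
\end{proof}

\subsection{Spectral gap of $\Box_m$}
We return to the general assumptions of Theorem~\ref{t-1}.

\begin{lemma}\label{l-gap}
There are $c,C>0$ such that $\Box_m\ge cm-C$ on $(0,q)$-forms with $q\ge1$.
\end{lemma}

\begin{proof}
On the local quotients by $R$, the operator $\Box_m$ is the Kodaira Laplacian of $L^m\otimes E$, and $L$ has the positive curvature form $d\eta$. The proof of \cite[Theorem 1]{BV} (see also \cite[Theorem 1.5.5]{MM}) uses only the Bochner--Kodaira--Nakano identity, which is local, and integration by parts. It applies with the integrals taken over $X$.
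\end{proof}

\section{Analytic torsion on CR manifolds with torus action}

\subsection{Mellin transformation}\label{s-mellin}
Let $f$ be continuous on $]0,\infty[$. Assume that $f$ has an asymptotic expansion in integer powers of $\sqrt t$ as $t\to0$, and that $f=O(1/t)$ as $t\to\infty$. Put
\[
M[f](z)=\frac1{\Gamma(z)}\Big(\int_0^1f(t)t^{z-1}dt+\int_1^\infty f(t)t^{z-1}dt\Big).
\]
The first integral is continued meromorphically from large $\operatorname{Re}z$, and has at most simple poles. The second converges for $\operatorname{Re}z<1$. So $M[f]$ is holomorphic at $0$. It does not depend on the point at which the integral is split, and
\begin{equation}\label{e-scale}
M[f(c\,\cdot)](z)=c^{-z}M[f](z),\qquad M[1/t]=0 .
\end{equation}
For an interval $I$, we write $\ell_I[f]$ for the derivative at $z=0$ of $\Gamma(z)^{-1}\int_If(t)t^{z-1}dt$. If $0\notin\overline I$, then $\ell_I[f]=\int_If\,dt/t$.

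\subsection{Definition of the Fourier components of the analytic torsion}
For fixed $m\geq1$, Theorem~\ref{t-heat} and \eqref{e-rel} show that $Z_m(t)$ has an expansion in integer powers of $\sqrt t$. Let $\Pi_m^\perp$ be the projection onto $(\ker\Box_m)^\perp$. Then $\STr[Ne^{-t\Box_m}\Pi_m^\perp]$ has such an expansion too, and decays exponentially at infinity. Hence
\[
\theta_m(z)=-M\big[\STr[Ne^{-t\Box_m}\Pi_m^\perp]\big](z)=-\STr[N\Box_m^{-z}\Pi_m^\perp]
\]
is holomorphic at $0$.

\begin{definition}\label{d-tor}
The Fourier component of weight $m\alpha$ of the analytic torsion of $E$ is $\exp(-\frac12\theta_m'(0))$.
\end{definition}

For $\T=S^1$ this is the definition of \cite{HH}. By Lemma~\ref{l-gap}, $\theta_m=-M[Z_m]$ for large $m$.

\section{The asymptotics of the analytic torsion}

We fix a residue class of $m$, take $m$ large, and put
\[
I_1=\,]0,m^{-2}],\qquad I_2=[m^{-2},m^{-1}],\qquad I_3=[m^{-1},\infty[.
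\]
Then $\theta_m'(0)=-\sum_i\ell_{I_i}[Z_m]$. The errors $O(t^\infty)$ on $I_1\cup I_2$ contribute $O(m^{-\infty})$, and we omit them.

\subsection{Proof of Theorem~\ref{t-1}}
On $I_1$, \eqref{e-minus} gives
\begin{equation}\label{e-I1}
\int_{I_1}Z_m(t)t^{z-1}dt=2m^{L-2z}\int_0^1\Psi^-(\sigma,1/m)\sigma^{2z-L-1}d\sigma .
\end{equation}
The residue and the constant term of the last integral at $z=0$ are continuous linear functionals of $\Psi^-(\cdot,1/m)\in C^\infty([0,1])$. So they are smooth functions of $1/m$, and $\ell_{I_1}[Z_m]$ has an expansion of the form \eqref{e-full}.

On $I_2$, \eqref{e-plus} gives
\[
\ell_{I_2}[Z_m]=m^L\int_{1/m}^1\Psi^+\Big(\frac1{my},y\Big)\frac{dy}y .
\]
Write $\Psi^+(\lambda,y)=\Psi^+(\lambda,0)+\Psi^+(0,y)-\Psi^+(0,0)+\lambda y\,\Psi_1(\lambda,y)$, with $\Psi_1$ smooth. The first three terms integrate to $\Psi^+(0,0)\log m$ plus a smooth function of $1/m$. The last gives $1/m$ times an integral of the same kind, and any such integral is $O(\log m)$. Iterating, we get an expansion of the form \eqref{e-full}.

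By Lemma~\ref{l-gap}, the spectrum of $\Box_m/m$ in positive degrees lies in $[c/2,\infty[$. Choose $f\in\cS(\R)$ equal to $\int_1^\infty e^{-\lambda x}d\lambda/\lambda$ on this half-line. Then $\ell_{I_3}[Z_m]=\STr[Nf(\Box_m/m)]$, which has an expansion in integer powers of $m$ by Theorem~\ref{t-heat}. This proves \eqref{e-full}.

Now assume that $\T$ acts effectively and $d\Theta=0$. By Theorem~\ref{t-order}, $\ell_{I_3}[Z_m]=O(m^d)$. The same theorem shows that $Z_m=O(m^{d+1})$ for each fixed $\sigma$, and $Z_m=O(m^d)$ for each fixed $\lambda$. So the corresponding Taylor coefficients of $\Psi^-$ along $1/m=0$, and of $\Psi^+$ along $\lambda=0$ and $y=0$, vanish. Since $m=(\lambda y)^{-1}$, there are $\Psi',\Psi\in C^\infty([0,1]^2)$ with
\begin{equation}\label{e-sharp}
Z_m=m^{d+1}\sigma^{-L}\Psi'(\sigma,1/m)\ \text{ on }I_1,\qquad
Z_m=m^{d+1}y\,\Psi(\lambda,y)\ \text{ on }I_2 .
\end{equation}
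The argument above now gives \eqref{e-full} with leading exponent $d+1$.\qed

\subsection{Proof of Theorem~\ref{t-2}}
First make the codimension assumption. By Taylor's formula,
\[
\Psi(\lambda,y)=\Psi(0,y)+\lambda\,\partial_\lambda\Psi(0,y)+\lambda^2\Psi_2(\lambda)+O(\lambda^2y),
\]
with $\Psi_2$ smooth. Since $\lambda y=1/m$, \eqref{e-sharp} gives, uniformly on $I_2$,
\begin{equation}\label{e-match}
Z_m=m^{d+1}y\Psi(0,y)+m^d\partial_\lambda\Psi(0,y)+m^d\lambda\Psi_2(\lambda)+O(m^{d-1}).
\end{equation}
Compare this with Theorem~\ref{t-W} for fixed $y$, and with Theorem~\ref{t-U} for fixed $\lambda$. We find
\begin{gather*}
W_0(1/y)=y\Psi(0,y),\qquad W_1(1/y)+U_0=\partial_\lambda\Psi(0,y),\\
U(\lambda)=\lambda^{-1}\Psi(0,0)+\partial_\lambda\Psi(0,0)+\lambda\Psi_2(\lambda).
\end{gather*}
By \eqref{e-U}, $\Psi(0,0)=U_{-1}$ and $\partial_\lambda\Psi(0,0)=U_0$. Hence
\begin{equation}\label{e-Winf}
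W_0(s)=U_{-1}/s+O(s^{-2}),\qquad W_1(s)=O(1/s)\qquad\text{as }s\to\infty .
\end{equation}
By the first formula in \eqref{e-sharp}, $W_0$ and $W_1$ have expansions in powers of $\sqrt s$ at $0$. So $D_0$ and $D_1$ are well defined. Put
\[
Z_m^\sharp(t)=m^{d+1}W_0(m^2t)+m^dW_1(m^2t)+m^dU(mt)-m^{d-1}U_{-1}/t .
\]
We claim that $\ell_{I_i}[Z_m-Z_m^\sharp]=O(m^{d-1}\log m)$ for $i=1,2,3$.

On $I_1$, use \eqref{e-sharp}, Theorem~\ref{t-W}, and \eqref{e-U} with $\lambda=\sigma^2/m$. They show that $Z_m-Z_m^\sharp$ is $m^{d-1}\sigma^{-L}$ times a bounded family in $C^\infty([0,1]_\sigma)$. The claim follows as in \eqref{e-I1}.

On $I_2$, \eqref{e-match} says that $Z_m-Z_m^\sharp=O(m^{d-1})$, which gives the claim.

On $I_3$, \eqref{e-Winf} gives
\[
\ell_{I_3}[Z_m^\sharp]=m^d\int_1^\infty U(\lambda)\frac{d\lambda}\lambda+O(m^{d-1}).
\]
By Lemma~\ref{l-gap} and Theorem~\ref{t-order}, $|Z_m(\lambda/m)|\le Cm^de^{-c\lambda/2}$ for $\lambda\ge1$. So Theorem~\ref{t-U} and dominated convergence give the same formula for $\ell_{I_3}[Z_m]$, with error $o(m^d)$. This quantity has an expansion in integer powers of $m$, so the error is $O(m^{d-1})$. The claim is proved.

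It remains to compute $M[Z_m^\sharp]$. Let $\zeta_{\mathrm R}$ be the Riemann zeta function. By \eqref{e-scale} and \eqref{e-U},
\[
\begin{split}
-M[Z_m^\sharp](z)={}&m^{d+1-2z}D_0(z)+m^{d-2z}D_1(z)\\
&+\rk E\;\zeta_{\mathrm R}(z)\int_{M_\alpha}\Tr\big[(m\Rd)^{-z}\big]e^{m\frac{d\eta}{2\pi}} .
\end{split}
\]
We differentiate at $0$ and use $\zeta_{\mathrm R}(0)=-\frac12$ and $\zeta_{\mathrm R}'(0)=-\frac12\log2\pi$. This gives \eqref{e-two}.

Without the codimension assumption, define $W_1(s)+U_0$ to be the coefficient of $m^d$ in the expansion of $Z_m(s/m^2)$ on the given residue class. The proof goes through unchanged with this $W_1$, and gives \eqref{e-lead}.\qed

\subsection{An example}\label{s-ex}
Let $X=S^3\subset\C^2$ with the round metric and the standard action of $\T=(S^1)^2$. Let $E$ be trivial, and let $\alpha=(\alpha_1,\alpha_2)$ with $\alpha_1,\alpha_2>0$. Then $\alpha$ is generic, $d=0$, and $M_\alpha$ is a point. Put $a=\alpha_1+\alpha_2$ and $k=ma$.

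In each degree, the non-zero eigenvalues of $\Box_m$ are $2j(j+k+1)$, $j\ge1$, and they are simple. Hence
\begin{equation}\label{e-sphere}
\theta_m'(0)=\log\frac{(k+1)!}{2\pi}+\frac{k+2}2\log2 .
\end{equation}
On the other hand, $\Rd=2a$, and \eqref{e-W} gives
\[
\begin{split}
W_0(s)&=-\frac1{\sqrt{2\pi s}}\int_0^{\pi/2}\exp\Big(-\frac s2\Big(\frac{\alpha_1^2}{\cos^2r}+\frac{\alpha_2^2}{\sin^2r}-a^2\Big)\Big)dr\\
&=-\int_0^\infty e^{-2sx(x+a)}dx .
\end{split}
\]
So $D_0(z)=2^{-z}a^{1-2z}\Gamma(1-z)\Gamma(2z-1)/\Gamma(z)$ and $D_1=\partial D_0/\partial a$. In particular $D_0(0)=-a/2\ne0$. The three terms of \eqref{e-two} are
\[
k\log k-k+\tfrac k2\log2,\qquad\log k+\tfrac12\log2,\qquad\tfrac12\log\tfrac k\pi .
\]
By Stirling's formula, their sum agrees with \eqref{e-sphere} up to $O(1/m)$. Taking the product of $\mathbb{CP}^1$ with a polarized manifold of dimension $d$, and using the product formula for the torsion, we see that the order $m^{d+1}\log m$ is attained for every $d$.

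\subsection{Compact Lie groups and complex manifolds}
Let a compact connected Lie group $G$ act on $X$ and $E$, preserving the CR structures and the metrics. Assume that $R=\xi_X$ for a central element $\xi$ of its Lie algebra. For a dominant weight $\nu$, let $V_\nu$ be the irreducible representation with highest weight $\nu$. Let $\theta^G_\nu(z)$ be defined as before, using $\Box_b$ on $\operatorname{Hom}_G(V_\nu,\Omega^{0,\bullet}(X,E))$.

\begin{corollary}\label{c-G}
Let $\nu$ be a dominant weight with $\nu(\xi)>0$. Then $\theta^G_{m\nu}$ is holomorphic at $0$, and $(\theta^G_{m\nu})'(0)$ has an expansion of the form \eqref{e-full}.

In particular, let $G$ act holomorphically and isometrically on a compact Hermitian manifold $M$, on a positive line bundle $L$ and on a Hermitian holomorphic vector bundle $E$ over $M$. Then the logarithm of the analytic torsion of the complex $\Omega^{0,\bullet}(M,L^m\otimes E)^G$ has an expansion of the form \eqref{e-full}, whether or not $0$ is a regular value of the moment map.
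\end{corollary}

\begin{proof}
Let $\T$ be a maximal torus, with Weyl group $\mathcal W$, and let $\rho$ be half the sum of the positive roots. By the Weyl character formula, the multiplicity of $V_{m\nu}$ in a finite dimensional representation is the sum over $w\in\mathcal W$ of $\det w$ times the multiplicity of the weight $m\nu+\rho-w\rho$. The same holds in each eigenspace of $\Box_b$, since these weight spaces are finite dimensional there.

The weight $m\nu+\rho-w\rho$ for $E$ is the weight $m\nu$ for $E$ twisted by a fixed character of $\T$. So $\theta^G_{m\nu}$ is an alternating sum of $|\mathcal W|$ functions to which Theorem~\ref{t-1} applies.

For the second statement, let $G\times S^1$ act on the circle bundle of $L^*$, and take for $\nu$ the character given by the projection to $S^1$.
\end{proof}

When $G$ is a torus and $M$ is K\"ahler, Theorem~\ref{t-2} gives the first terms of this expansion under its hypotheses, and $M_\alpha$ is the symplectic reduction of $M$ at $0$. For $G=S^1$, genericity means exactly that $0$ is a regular value of the moment map.

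\end{document}
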